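\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\st}{\; | \;}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\spc}{\mathrm{Spc}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\sub}{\mathrm{Sub}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\tthick}{\mathrm{thick}_{\otimes}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
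\newcommand{\fC}{\mathfrak{C}}
\newcommand{\uEG}{\underline{E}G}
\newcommand{\Et}{\widetilde{E}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{Proper equivariant stable homotopy: thick tensor ideals and the Balmer spectrum for infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the thick tensor ideals of dualizable proper $G$-spectra for every discrete group $G$ with a finite classifying space for proper actions. They are determined by the chromatic types of geometric fixed points, and the only constraints on these types are those imposed by the finite subgroups, one at a time.

Equivalently, the Balmer spectrum is the colimit of the Balmer spectra of the finite subgroups. The same holds for a Lie group and its compact subgroups when the classifying space is finite and carries a faithful vector bundle. It can fail when there is no such bundle.
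\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Context}
The thick subcategory theorem of Hopkins and Smith \cite{HS} classifies finite spectra by their chromatic type. For a compact Lie group $G$, the thick tensor ideal generated by a finite $G$-spectrum is determined by the types of its geometric fixed points. This is due to Balmer and Sanders \cite{BS} for finite groups, to Greenlees \cite{tnq4, Gr} rationally, and to Barthel, Greenlees and Hausmann \cite{BGH} in general. It is harder to decide which types occur. For finite abelian groups this was done in \cite{BHNNNS}, and for all finite groups it has recently been done by Burklund, Hausmann, Levy and Meier \cite{BHLM}.

We consider the same problem for groups which are not compact. Degrijse, Hausmann, L\"uck, Patchkoria and Schwede \cite{DHLPS} have developed the theory of genuine {\em proper} $G$-spectra for any Lie group $G$, and in particular for any discrete group; chromatic aspects are studied in \cite{HP}. The sphere is small when the classifying space for proper actions $\uEG$ can be taken to be a finite $G$-CW-complex. This holds for word hyperbolic groups, arithmetic groups and mapping class groups, among many others (see \cite{Lueck}). For such groups the dualizable $G$-spectra play the role of finite spectra, and we ask for their thick tensor ideals.

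If $G$ has finitely many components, the category is that of a maximal compact subgroup \cite{DHLPS}. Beyond this case we know of no earlier answer. The closest work is Kendall's on stable module categories of infinite groups \cite{Kendall}.

\subsection{Overview}
The answer is most explicit for discrete groups. The {\em type function} of a dualizable $p$-local $G$-spectrum $Y$ takes a finite subgroup $K$ to $\type (\Phi^KY)\in \{ 0,1,\ldots ,\infty\}$.

\begin{thm}
\label{thm:discrete}
Let $G$ be a discrete group with a finite model for $\uEG$.

(i) A conjugation invariant function $t$ from finite subgroups of $G$ to $\{ 0,1,\ldots ,\infty\}$ is the type function of a dualizable $p$-local $G$-spectrum if and only if
$$t(K)\leq t(L)+1$$
whenever $K$ is normal in the finite subgroup $L$ and $L/K$ is a cyclic $p$-group.

(ii) Every thick tensor ideal of dualizable $p$-local $G$-spectra is generated by one object, and two objects generate the same ideal if and only if they have the same type function.
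\end{thm}

This comes from combining the theorem of \cite{BHLM} for finite groups with the following descent theorem, which is our main result and does not depend on \cite{BHLM}. It holds integrally, $p$-locally and rationally. For a compact subgroup $K$ and a prime $c$ of the category of finite spectra, let
$$\wp_G(K,c)=\{ Y \mbox{ dualizable}\st \Phi^KY\in c\}. $$
The {\em geometric isotropy} $\cI (Y)$ is the set of pairs $((K),c)$ with $\Phi^KY\notin c$. A complex $G$-vector bundle over $\uEG$ is {\em faithful} if each isotropy group acts faithfully on its fibre. For the discrete groups of Theorem \ref{thm:discrete} such a bundle always exists, by work of L\"uck and Oliver \cite{LO}.

\begin{thm}
\label{thm:main}
Let $G$ be a Lie group with a finite model for $\uEG$.

(i) For dualizable $Y$ and $A$ we have $Y\in \tthick (A)$ if and only if $\cI (Y)\subseteq \cI (A)$. Every prime of the category $\Sp_G^d$ of dualizable $G$-spectra is of the form $\wp_G(K,c)$.

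\noindent
Suppose in addition that $\uEG$ carries a faithful bundle.

(ii) The prime $\wp_G(K,c)$ determines $c$ and the conjugacy class of $K$.

(iii) A set of pairs $((K),c)$ is the geometric isotropy of a dualizable $G$-spectrum if and only if its restriction to each compact subgroup $H$ is the geometric isotropy of a finite $H$-spectrum.

(iv) Restriction to compact subgroups gives a homeomorphism
$$\colim_{G/H}\spc (\Sp_H^d)\stackrel{\cong}\lra \spc (\Sp_G^d), $$
where the colimit is over the orbits $G/H$ with $H$ compact.
\end{thm}

Without a faithful bundle Parts (ii) and (iv) can fail (Example \ref{eg:sol}), and in that generality we do not determine which primes coincide.

The main content is the existence statement in Part (iii). Proper $G$-spectra form the limit of the categories of $H$-spectra \cite{LNP}, so to give a dualizable object is to give finite $H$-spectra together with coherent equivalences between their restrictions. Finite spectra with compatible isotropy need not have equivalent restrictions. Even when the restrictions do agree there may be higher obstructions, as there are for representations \cite{DL}. Nor can we rely on pulling back from finite quotients of $G$, since there may be none.

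We therefore do not glue finite objects at all. We glue the idempotent spectra associated to their isotropy, which are infinite but canonical. These let us split a given dualizable spectrum after a localization, and smallness of the sphere lets us approximate the summands by dualizable spectra. The result is a connectedness theorem (Theorem \ref{thm:connected}); in particular, the set of pairs giving any one prime is connected. A faithful bundle provides just enough objects to show that this set is also finite and discrete, so it is a point.

Theorem \ref{thm:connected} is an analogue of Sanders's connectedness theorem for fully faithful functors \cite{Sanders}. That theorem concerns categories in which small and dualizable objects coincide, so it does not apply here. The splitting is in the tradition of Rickard, Balmer and Favi \cite{Rickard, BalmerSupp, BF}, and the device of replacing a summand by the cone on an idempotent is familiar from Thomason's work \cite{Thomason}.

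\subsection{Models}
We write $\Sp_G$ for the homotopy category of proper $G$-spectra, and use the following facts from \cite{DHLPS}. It is a closed tensor triangulated category, generated by the small objects $G/H_+$ with $H$ compact, and it is the usual category when $G$ is compact. For $H$ compact, the restriction $\res_H:\Sp_G\lra \Sp_H$ is exact and monoidal and preserves sums. It has a left adjoint $G_+\sm_H(\cdot )$ satisfying the projection formula. A $G$-spectrum is trivial if all these restrictions are. Finally $S^0\simeq \uEG_+$, so that $S^0$ is small if $\uEG$ is finite; all dualizable objects are then small as well.

By the projection formula, $\res_H$ preserves function spectra. Hence $Y$ is dualizable if and only if each $\res_HY$ is a finite $H$-spectrum. The small objects themselves are not suitable for our purpose: if $G$ is infinite and discrete, $G_+$ is small but $G_+\sm G_+$ is not.

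\subsection{Contents}
Section \ref{sec:compact} collects what we need about compact subgroups, and Section \ref{sec:isotropy} proves Part (i) of Theorem \ref{thm:main}. The central argument is the connectedness theorem of Section \ref{sec:split}. Faithful bundles enter in Section \ref{sec:bundles}, and in Section \ref{sec:primes} we complete the proof of Theorem \ref{thm:main}. Theorem \ref{thm:discrete} is deduced in Section \ref{sec:discrete}. In Section \ref{sec:beyond} we make the rational case explicit and show that neither hypothesis can simply be omitted.

\subsection{Notation}
We write $\sub (G)$ for the set of compact subgroups of $G$, and $\fC$ for the set of primes of the category of finite spectra. By \cite{HS}, each $c\in \fC$ consists of the finite spectra acyclic for a homology theory $k(c)$, which is rational homology, a Morava $K$-theory or mod $p$ homology. We put
$$\cS (G)=\sub (G)/G\times \fC . $$
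For $s=((K),c)\in \cS (G)$ and any $G$-spectrum $Y$, dualizable or not, we put
$$k_s(Y)=k(c)_*(\Phi^KY) \mbox{ and } \cI (Y)=\{ s\st k_s(Y)\neq 0\} . $$
Each $k_s$ is a homology theory with a K\"unneth isomorphism, so that $\cI (Y\sm Y')=\cI (Y)\cap \cI (Y')$ and $\wp_G(s)=\wp_G(K,c)$ is prime. A compact subgroup $H$ gives a map $i_H:\cS (H)\lra \cS (G)$, and $\cI (\res_HY)=i_H^{-1}\cI (Y)$.

We write $DY$ for the dual of $Y$, and $\tthick (A)$ for the thick tensor ideal of $\Sp_G^d$ generated by $A$.

\subsection{Conventions}
We fix a subring $R$ of $\Q$, and all spectra are $R$-local. For a compact group, {\em finite} means small, or equivalently dualizable. Except in Example \ref{eg:infinite}, $G$ is a Lie group with a chosen finite model for $\uEG$. We omit notation for suspension spectra.

\section{Compact subgroups}
\label{sec:compact}
We recall the classification for compact groups, and then describe the sets which are candidates to be the geometric isotropy of a dualizable $G$-spectrum.

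\subsection{Recollections}
\label{subsec:recall}
The Balmer spectrum \cite{Balmer} of an essentially small tensor triangulated category is its set of prime thick tensor ideals. The sets $\supp (Y)=\{ \wp \st Y\notin \wp\}$ form a basis of closed sets for the Zariski topology. We use the following standard facts. The supports and their complements generate the {\em constructible topology}, which is compact and Hausdorff. Its clopen sets, called {\em constructible}, are the finite Boolean combinations of supports, and tensor functors induce maps which are continuous for it. A set which is closed in the constructible topology and closed under passage to smaller primes is Zariski closed. A constructible Zariski closed set is the support of an object \cite[2.14]{Balmer}.

\begin{thm} {\em (\cite{BS, Gr, BGH})}
\label{thm:compact}
Let $H$ be a compact Lie group. The map $s\mapsto \wp_H(s)$ is a bijection $\cS (H)\lra \spc (\Sp_H^d)$. If $B$ and $B'$ are finite $H$-spectra with $\cI (B)\subseteq \cI (B')$ then $B\in \tthick (B')$.
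\end{thm}

The $p$-local statement of \cite{BGH} implies the statement for any $R$, since every prime is pulled back from some $p$-localization. We identify $\cS (H)$ with $\spc (\Sp_H^d)$, so that $\cI (B)=\supp (B)$.

We also need the rigidity of compact subgroups.

\begin{lemma}
\label{lem:rigid}
If $H$ and $K$ are compact subgroups of a Lie group $\Gamma$, the function
$$(\Gamma /H)^K\lra \sub (H)/H, \qquad gH\mapsto (g^{-1}Kg)$$
is locally constant. Its image consists of the classes of subgroups of $H$ which are $\Gamma$-conjugate to $K$.
\end{lemma}

\begin{proof}
By \cite{MZ}, a subgroup of $H$ lying in a small enough neighbourhood of $g^{-1}Kg$ is $H$-conjugate to a subgroup of $g^{-1}Kg$. Since a compact Lie group is not isomorphic to a proper closed subgroup of itself, the function is locally constant. The image is as stated by definition.
\end{proof}

\subsection{Induced spectra}

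\begin{lemma}
\label{lem:induced}
Let $H$ and $K$ be compact subgroups of a Lie group $\Gamma$, and let $B$ be a finite $H$-spectrum.

(i) We have $\cI (\Gamma_+\sm_HB)\subseteq i_H\cI (B)$.

(ii) The $K$-spectrum $\res_K(\Gamma_+\sm_HB)$ lies in the localizing subcategory generated by the finite $K$-spectra $B'$ with $i_K\cI (B')\subseteq i_H\cI (B)$.
\end{lemma}

\begin{proof}
The action $(k,h)g=kgh^{-1}$ makes $\Gamma$ into a $(K\times H)$-CW-complex \cite[Section 1.1]{DHLPS}. Filtering by skeleta, we see that $\res_K(\Gamma_+\sm_HB)$ is built from the finite $K$-spectra
$$B_g=K_+\sm_Jc_g^*B, \mbox{ where } J=K\cap gHg^{-1} \mbox{ and } c_g(j)=g^{-1}jg. $$
Now $\Phi^KB_g$ is trivial unless $J=K$, in which case it is $\Phi^{g^{-1}Kg}B$. Since $K$ is arbitrary, this proves (i). Applying (i) to the subgroup $J$ of $K$ gives $i_K\cI (B_g)\subseteq i_H\cI (B)$, which proves (ii).
\end{proof}

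\begin{lemma}
\label{lem:image}
If $J$ is a closed subgroup of a compact Lie group $H$ and $B$ is a finite $J$-spectrum, the image of $\cI (B)$ in $\cS (H)$ is the geometric isotropy of a finite $H$-spectrum.
\end{lemma}

\begin{proof}
Let $B'=F_J(H_+,DB\sm B)$. By the Wirthm\"uller isomorphism \cite{LMS} we have $B'\simeq H_+\sm_J(S^{-\tau}\sm DB\sm B)$, where $\tau$ is the tangent representation of $H/J$. Thus $B'$ is finite, and $\cI (B')\subseteq i_J\cI (B)$ by Lemma \ref{lem:induced}.

By adjunction, the coevaluation $S^0\lra DB\sm B$ factors through $\res_JB'$. It becomes a split monomorphism on smashing with $B$, so that $B$ is a retract of $B\sm \res_JB'$. This gives the reverse inclusion.
\end{proof}

\subsection{Admissible sets}

\begin{defn}
A subset $Z\subseteq \cS (G)$ is {\em admissible} if, for every compact subgroup $H$, there is a finite $H$-spectrum $B$ with $i_H^{-1}Z=\cI (B)$.
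\end{defn}

Admissible sets are closed under finite unions and intersections, and $\cI (Y)$ is admissible when $Y$ is dualizable.

Let $G/H_v$ run through the finitely many equivariant $0$-cells of $\uEG$. Every compact subgroup is subconjugate to the isotropy group of some cell. Following attaching maps down the skeleta, we see that it is subconjugate to some $H_v$. We therefore have a surjection
$$q:\cV =\coprod_v\cS (H_v)\lra \cS (G). $$

\begin{lemma}
\label{lem:fip}
Suppose given a family of sets of the form $Z\setminus Z'$ with $Z$ and $Z'$ admissible. If its intersection is empty, so is the intersection of a finite subfamily.
\end{lemma}

\begin{proof}
The preimages of these sets in $\cV$ are closed in the constructible topology, which is compact.
\end{proof}

\section{Geometric isotropy of dualizable spectra}
\label{sec:isotropy}
In this section we prove Theorem \ref{thm:main} (i). The arguments are the usual ones of Hopkins \cite{Hopkins} and Balmer \cite{BalmerSurj}. We give them because we will need the same telescope again.

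For a dualizable $G$-spectrum $A$, define $C_A$ by the cofibre sequence
$$DA\sm A\lra S^0\stackrel{u}\lra C_A, $$
where the first map is evaluation, and use $u$ to form the telescope
$$L_A=\hocolim (S^0\lra C_A\lra C_A^{\sm 2}\lra \cdots ). $$

\begin{lemma}
\label{lem:telescope}
(i) The fibre of $S^0\lra C_A^{\sm n}$ lies in $\tthick (A)$.

(ii) If $H$ is compact and $B$ is a finite $H$-spectrum with $\cI (B)\subseteq i_H^{-1}\cI (A)$, then $B\sm \res_HL_A\simeq 0$.

(iii) If $s\notin \cI (A)$, then for any $Y$ the maps
$$k_s(Y)\lra k_s(Y\sm C_A^{\sm n})\lra k_s(Y\sm L_A)$$
are isomorphisms.
\end{lemma}

\begin{proof}
The fibre of $C_A^{\sm n}\lra C_A^{\sm (n+1)}$ is $C_A^{\sm n}\sm DA\sm A$. This gives (i) by the octahedral axiom and (iii) by the K\"unneth isomorphism.

Evaluation becomes a split epimorphism on smashing with $A$. Thus $A\sm u$ is null and $A\sm L_A\simeq 0$. Part (ii) follows, since $B\in \tthick (\res_HA)$ by Theorem \ref{thm:compact}.
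\end{proof}

\begin{prop}
\label{prop:tthick}
For dualizable $Y$ and $A$, we have $Y\in \tthick (A)$ if and only if $\cI (Y)\subseteq \cI (A)$.
\end{prop}

\begin{proof}
The condition is necessary since each $\wp_G(s)$ is a thick tensor ideal. If it holds, all restrictions of $Y\sm L_A$ are trivial by Lemma \ref{lem:telescope} (ii), so $Y\sm L_A\simeq 0$. Since $Y$ is small, the map $Y\lra Y\sm C_A^{\sm n}$ is null for some $n$. Hence $Y$ is a retract of its fibre, which lies in $\tthick (A)$.
\end{proof}

For primes $\wp \subseteq \wp'$ of $\Sp_G^d$ we write
$$W(\wp ,\wp')=\{ s\in \cS (G)\st \wp \subseteq \wp_G(s)\subseteq \wp'\} . $$
Directly from the definitions,
\begin{equation}
\label{eq:W}
W(\wp ,\wp')=\bigcap_{Y\notin \wp',\; A\in \wp}\cI (Y)\setminus \cI (A).
\end{equation}
The family of sets on the right is closed under finite intersections, as we see by taking $Y\sm Y'$ and $A\vee A'$.

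\begin{cor}
\label{cor:onto}
The map $\wp_G:\cS (G)\lra \spc (\Sp_G^d)$ is surjective.
\end{cor}

\begin{proof}
If $Y\notin \wp$ and $A\in \wp$ then $Y\notin \tthick (A)$, so $\cI (Y)\setminus \cI (A)$ is non-empty by Proposition \ref{prop:tthick}. By (\ref{eq:W}) and Lemma \ref{lem:fip}, the fibre $W(\wp ,\wp )$ is non-empty.
\end{proof}

\section{Splitting the geometric isotropy}
\label{sec:split}
We now show how to make new dualizable spectra from old ones. If part of the geometric isotropy of $Y$ is divided into two pieces by admissible sets, we construct dualizable spectra which distinguish the pieces. No vector bundles are needed in this section.

\subsection{Universal spectra}
The first step is to associate to an admissible set $Z$ an analogue of the cofibre sequence $E\cF_+\lra S^0\lra \Et \cF$ of a family. For $H$ compact, let $\cC_Z(H)$ be the collection of finite $H$-spectra $B$ with $\cI (B)\subseteq i_H^{-1}Z$. It is a thick tensor ideal closed under duality.

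\begin{lemma}
\label{lem:universal}
For any admissible set $Z$ there is a cofibre sequence of $G$-spectra
$$E_Z\lra S^0\lra \Et_Z$$
with the following properties for every compact subgroup $H$.

(i) The spectrum $\res_HE_Z$ lies in the localizing subcategory generated by $\cC_Z(H)$. In particular $\cI (E_Z)\subseteq Z$.

(ii) We have $B\sm \res_H\Et_Z\simeq 0$ for all $B\in \cC_Z(H)$.
\end{lemma}

\begin{proof}
Consider the small objects $G_+\sm_HB$ with $H$ compact and $B\in \cC_Z(H)$. Bousfield localization gives a cofibre sequence in which $E_Z$ is built from these objects and $\Et_Z$ receives no non-zero graded maps from them. Since restriction is exact and preserves sums, (i) follows from Lemma \ref{lem:induced} (ii).

If $B\in \cC_Z(H)$ and $B'$ is any finite $H$-spectrum, then $B'\sm DB\in \cC_Z(H)$, and so
$$[B',B\sm \res_H\Et_Z]^H_*=[G_+\sm_H(B'\sm DB),\Et_Z]^G_*=0. $$
This proves (ii).
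\end{proof}

\subsection{The splitting}

\begin{prop}
\label{prop:split}
Let $Y$ and $A$ be dualizable, and put $W=\cI (Y)\setminus \cI (A)$. Suppose that $Z_1$ and $Z_2$ are admissible, with
$$W\subseteq Z_1\cup Z_2 \mbox{ and } W\cap Z_1\cap Z_2=\emptyset . $$
Then there are dualizable $G$-spectra $Y_1$ and $Y_2$ with $\cI (Y_j)\cap W=Z_j\cap W$.
\end{prop}

\begin{proof}
Write $M=Y\sm L_A$, $E_j=E_{Z_j}$ and $\Et_j=\Et_{Z_j}$. We first show that
\begin{equation}
\label{eq:vanish}
E_1\sm E_2\sm M\simeq 0 \quad \mbox{ and } \quad \Et_1\sm \Et_2\sm M\simeq 0.
\end{equation}
It is enough to do this after restricting to a compact subgroup $H$.

By Lemma \ref{lem:universal} (i), $\res_H(E_1\sm E_2\sm Y)$ is built from the finite spectra $B_1\sm B_2\sm \res_HY$ with $B_j\in \cC_{Z_j}(H)$. Since $Z_1\cap Z_2\cap \cI (Y)\subseteq \cI (A)$, these are annihilated by $\res_HL_A$, by Lemma \ref{lem:telescope} (ii). This proves the first statement. For the second, choose finite $H$-spectra $B_j$ with $\cI (B_j)=i_H^{-1}Z_j$. Since $\cI (Y)\subseteq Z_1\cup Z_2\cup \cI (A)$, Theorem \ref{thm:compact} gives
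$$\res_HY\in \tthick (B_1\vee B_2\vee \res_HA). $$
The three summands are annihilated by the restrictions of $\Et_1$, $\Et_2$ and $L_A$ respectively. This completes the proof of (\ref{eq:vanish}).

By (\ref{eq:vanish}), both of the maps
$$E_2\sm M\lra E_2\sm \Et_1\sm M\lra \Et_1\sm M$$
are equivalences. Their composite is also the composite $E_2\sm M\lra M\lra \Et_1\sm M$. Thus the cofibre sequence $E_1\sm M\lra M\lra \Et_1\sm M$ splits, and
$$M\simeq (E_1\sm M)\vee (E_2\sm M). $$
Let $e:M\lra M$ be the idempotent projecting onto the second summand. Since $Y$ is small, the composite
$$Y\lra Y\sm L_A\stackrel{e}\lra Y\sm L_A$$
factors through a map $f:Y\lra Y\sm C_A^{\sm n}$ for some $n$. We take $Y_1$ to be the cofibre of $f$, which is dualizable.

Now let $s\in W$. Lemma \ref{lem:telescope} (iii) identifies $k_s(f)$ with the endomorphism $k_s(e)$ of $k_s(M)\cong k_s(Y)\neq 0$. If $s\in Z_1$ then $s\notin Z_2$, so $k_s(E_2\sm M)=0$. In this case $k_s(e)=0$ and $s\in \cI (Y_1)$. If $s\notin Z_1$ then $k_s(E_1\sm M)=0$. In this case $k_s(e)$ is the identity and $s\notin \cI (Y_1)$. Thus $Y_1$ is as required, and $Y_2$ is obtained by symmetry.
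\end{proof}

\subsection{Connectedness}

\begin{thm}
\label{thm:connected}
Let $\wp \subseteq \wp'$ be primes, and let $Z_1$ and $Z_2$ be admissible sets. If every point of $W(\wp ,\wp')$ lies in exactly one of $Z_1$ and $Z_2$, then $W(\wp ,\wp')$ is contained in one of them.
\end{thm}

\begin{proof}
Let $Y$ run through the objects not in $\wp'$ and $A$ through the objects in $\wp$. By (\ref{eq:W}), each of the two families
$$\cI (Y)\setminus (\cI (A)\cup Z_1\cup Z_2) \quad \mbox{ and } \quad (\cI (Y)\cap Z_1\cap Z_2)\setminus \cI (A)$$
has empty intersection. By Lemma \ref{lem:fip}, there is a single pair $Y\notin \wp'$, $A\in \wp$ for which both sets are empty. Proposition \ref{prop:split} now gives dualizable spectra $Y_1$ and $Y_2$ so that $\cI (Y_j)$ agrees with $Z_j$ on $\cI (Y)\setminus \cI (A)$, and hence on the subset $W(\wp ,\wp')$.

By Corollary \ref{cor:onto}, $\wp'=\wp_G(s')$ for some $s'$, which necessarily lies in $W(\wp ,\wp')$. Choose $j$ with $s'\in Z_j$. Then $Y_j\notin \wp'$, so $Y_j$ lies in no prime contained in $\wp'$. Thus $W(\wp ,\wp')\subseteq \cI (Y_j)$, and hence $W(\wp ,\wp')\subseteq Z_j$.
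\end{proof}

\begin{cor}
\label{cor:saturated}
An admissible set $Z$ is the geometric isotropy of a dualizable $G$-spectrum if and only if it is a union of fibres of $\wp_G:\cS (G)\lra \spc (\Sp_G^d)$.
\end{cor}

\begin{proof}
The condition is necessary since $\cI (Y)=\wp_G^{-1}\supp (Y)$. Suppose it holds, and write $\overline{Z}=\wp_G(Z)$. The map $\wp_Gq:\cV \lra \spc (\Sp_G^d)$ is surjective and is induced by restriction functors, so it is continuous for the constructible topologies. Both $\overline{Z}$ and its complement are images of constructible subsets of $\cV$, so both are closed in the constructible topology. Thus $\overline{Z}$ is constructible. By Subsection \ref{subsec:recall}, it remains to show that $\overline{Z}$ is closed under passage to smaller primes, for then $\overline{Z}=\supp (Y)$ and $Z=\cI (Y)$ for some $Y$.

Suppose that $\wp \subset \wp'$ with $\wp'\in \overline{Z}$ and $\wp \notin \overline{Z}$. The union and the intersection of a chain of primes are prime. Membership of $\overline{Z}$ depends only on which of finitely many objects a prime contains, so both $\overline{Z}$ and its complement are closed under these two operations. By Zorn's lemma we may first replace $\wp'$ by a minimal element of $\overline{Z}$ containing $\wp$, and then replace $\wp$ by a prime maximal among those in $\wp'$ which are not in $\overline{Z}$. There is then no prime strictly between $\wp$ and $\wp'$.

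Now $W(\wp ,\wp')$ is the union of the fibres over $\wp$ and $\wp'$, both of which are non-empty. The set $Z$ contains the second fibre and misses the first. If $A\in \wp'\setminus \wp$, then $\cI (A)$ contains the first and misses the second. This contradicts Theorem \ref{thm:connected}.
\end{proof}

\section{Faithful bundles}
\label{sec:bundles}
Throughout this section and the next, $\xi$ is a faithful bundle of rank $N$ over $\uEG$. We use it to construct some dualizable spectra, and to show that there is a good supply of admissible sets.

Choose an invariant Hermitian metric on $\xi$, let $U=U(N)$, and let $P\lra \uEG$ be the $G$-equivariant principal $U$-bundle of orthonormal frames. If $H$ is compact, then $\uEG$ is $H$-contractible. Hence $P$ is $H$-equivariantly isomorphic to $\uEG \times U$, where $H$ acts on $U$ through an injective homomorphism
$$\rho_H:H\lra U. $$
This homomorphism is well defined up to conjugacy in $U$, and compatible with passage to subgroups.

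\begin{lemma}
\label{lem:separate}
If $\wp_G(K,c)=\wp_G(K',c')$, then $c=c'$ and the subgroups $\rho_K(K)$ and $\rho_{K'}(K')$ are conjugate in $U$.
\end{lemma}

\begin{proof}
A finite spectrum $F$ with trivial $G$-action is dualizable and has $\Phi^KF\simeq F$, so $c=c'$.

For a closed subgroup $J$ of $U$, the $G$-space $P/J$ is $H$-homotopy equivalent to the compact $H$-manifold $\rho_H^*(U/J)$ for each compact $H$. Thus $P/J_+$ is dualizable. The point $((K),c)$ lies in its geometric isotropy if and only if $(U/J)^{\rho_K(K)}$ is non-empty, that is, if and only if $\rho_K(K)$ is subconjugate to $J$. Taking $J=\rho_K(K)$ and $J=\rho_{K'}(K')$ shows that each of these groups is subconjugate to the other.
\end{proof}

\begin{lemma}
\label{lem:bound}
For each closed subgroup $H$ of $U$ there is a number $b$ so that, for every closed subgroup $K$ of $U$, the subgroups of $H$ which are $U$-conjugate to $K$ fall into at most $b$ conjugacy classes in $H$.
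\end{lemma}

\begin{proof}
By Lemma \ref{lem:rigid} it suffices to bound the number of components of $(U/H)^K$. Embed $U/H$ as an orbit in a real representation $\R^m$ of $U$. Since invariant polynomials separate orbits, it is the zero set of finitely many polynomials, say of degree at most $d$, where $d\geq 1$. The subset $(U/H)^K$ is obtained by imposing further linear equations. By Milnor's theorem \cite{Milnor}, it has at most $d(2d-1)^{m-1}$ components.
\end{proof}

\begin{cor}
\label{cor:finite}
For each compact subgroup $H$ of $G$, the fibres of $\wp_Gi_H:\cS (H)\lra \spc (\Sp_G^d)$ are finite of bounded size. Hence the same is true of the fibres of $i_H$, of $q$ and of $\wp_G$.
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{lem:separate} and Lemma \ref{lem:bound}, applied to $\rho_H(H)$. For the rest, recall that there are finitely many groups $H_v$ and that $q$ is surjective.
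\end{proof}

\begin{prop}
\label{prop:admissible}
If $H$ is a compact subgroup of $G$ and $B$ is a finite $H$-spectrum, then $i_H\cI (B)$ is admissible.
\end{prop}

\begin{proof}
Let $G/H_e$ run through the finitely many equivariant $1$-cells of $\uEG$, and put $\cE =\coprod_e\cS (H_e)$. Each end of a $1$-cell is attached by a $G$-map $G/H_e\lra G/H_v$, which conjugates $H_e$ into $H_v$. We obtain two maps $d_0,d_1:\cE \lra \cV$ with $qd_0=qd_1$.

We claim that the fibres of $q$ are the classes of the equivalence relation generated by $d_0(y)\sim d_1(y)$. By Lemma \ref{lem:rigid}, each component of the $K$-fixed set of the $0$-skeleton determines a point of $q^{-1}((K),c)$, and every point of this fibre arises in this way. A $K$-fixed point of $G/H_e$ determines a point $y\in \cE$, and the two ends of the corresponding edge determine $d_0(y)$ and $d_1(y)$. Since $(\uEG)^K$ is path connected, so is the $K$-fixed set of the $1$-skeleton, and the claim follows.

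Call a subset of $\cV$ {\em good} if it meets each $\cS (H_v)$ in the geometric isotropy of a finite $H_v$-spectrum. If $T$ is good, then so is
$$T^+=T\cup d_0d_1^{-1}T\cup d_1d_0^{-1}T. $$
Indeed, preimages are realized by restriction, images by Lemma \ref{lem:image}, and unions by wedges. By Corollary \ref{cor:finite} the fibres of $q$ have at most $b$ elements for some $b$. By the claim, $b$ applications of this operation take $T$ to $q^{-1}q(T)$, which is therefore good.

Every compact subgroup is subconjugate to some $H_v$, so a set $Z$ is admissible as soon as $q^{-1}Z$ is good. Thus $q(T)$ is admissible for every good set $T$. Finally, conjugating $H$ into some $H_v$ and applying Lemma \ref{lem:image}, we see that $i_H\cI (B)$ is of this form.
\end{proof}

\section{Primes}
\label{sec:primes}
We can now prove the remaining parts of Theorem \ref{thm:main}.

\subsection{The subgroup primes are distinct}

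\begin{thm}
\label{thm:bijective}
The map $\wp_G:\cS (G)\lra \spc (\Sp_G^d)$ is a bijection.
\end{thm}

\begin{proof}
Let $\wp$ be a prime. By Corollaries \ref{cor:onto} and \ref{cor:finite}, the fibre $W=W(\wp ,\wp )$ is finite and non-empty. By Lemma \ref{lem:separate}, its distinct points are of the form
$$s_1=((K_1),c),\; \ldots ,\; s_m=((K_m),c), $$
where the groups $K_j$ are all isomorphic.

The set $Z_j=i_{K_j}\cI (S^0)$ is admissible by Proposition \ref{prop:admissible}, and it consists of the points whose subgroup is subconjugate to $K_j$. Since $K_l$ is not isomorphic to a proper closed subgroup of $K_j$, we have $Z_j\cap W=\{ s_j\}$. If $m\geq 2$, the admissible sets $Z_1$ and $Z_2\cup \cdots \cup Z_m$ contradict Theorem \ref{thm:connected}.
\end{proof}

This is Part (ii) of Theorem \ref{thm:main}. Every subset of $\cS (G)$ is now a union of fibres, so Corollary \ref{cor:saturated} gives Part (iii).

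\begin{cor}
\label{cor:realize}
Every admissible set is the geometric isotropy of a dualizable $G$-spectrum. Hence, by Proposition \ref{prop:tthick}, geometric isotropy gives a bijection from finitely generated thick tensor ideals of $\Sp_G^d$ to admissible subsets of $\cS (G)$. \qed
\end{cor}

\subsection{Containments}
Each containment between primes is already visible in a compact subgroup.

\begin{prop}
\label{prop:contain}
We have $\wp_G(K,c)\subseteq \wp_G(L,c')$ if and only if $K$ is $G$-conjugate to a subgroup $K'$ of $L$ with $\wp_L(K',c)\subseteq \wp_L(L,c')$.
\end{prop}

\begin{proof}
The condition is sufficient, as we see by taking preimages under $\res_L$. Suppose it fails. By Corollary \ref{cor:finite}, the $G$-conjugates of $K$ lying in $L$ fall into finitely many $L$-conjugacy classes $(K_1),\ldots ,(K_m)$, where possibly $m=0$. Choose finite $L$-spectra
$$B_j\in \wp_L(K_j,c)\setminus \wp_L(L,c'), $$
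and let $B$ be their smash product. The set $i_L\cI (B)$ contains $((L),c')$ but not $((K),c)$. By Proposition \ref{prop:admissible} and Corollary \ref{cor:realize}, it is $\cI (Y)$ for some dualizable $Y$. Thus $Y\in \wp_G(K,c)\setminus \wp_G(L,c')$.
\end{proof}

\subsection{The Zariski topology}

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
As a set, $\colim_{G/H}\cS (H)$ is $\cS (G)$. The map $\wp_G$ is continuous for the colimit topology, and it is bijective by Theorem \ref{thm:bijective}. We must show that it is closed.

Suppose that $i_H^{-1}Z$ is Zariski closed for every compact $H$. Then $\wp_G(Z)$ is the image of the closed subset $q^{-1}Z$ of $\cV$, so it is closed in the constructible topology. If $((L),c')\in Z$ and $\wp_G(K,c)\subseteq \wp_G(L,c')$, Proposition \ref{prop:contain} shows that $((K),c)$ is the image of a point in the closure of $((L),c')$ in $\cS (L)$. Hence $((K),c)\in Z$. Thus $\wp_G(Z)$ is also closed under passage to smaller primes, and so it is Zariski closed.
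\end{proof}

\section{Discrete groups}
\label{sec:discrete}
To deduce Theorem \ref{thm:discrete} we need two further results. The first provides the faithful bundle.

\begin{thm} {\em (L\"uck--Oliver \cite[Corollary 2.7]{LO})}
\label{thm:LO}
Let $G$ be discrete, and let $X$ be a finite dimensional proper $G$-CW-complex whose isotropy groups have bounded order. There is a complex $G$-vector bundle over $X$ whose fibre at each point is a non-zero multiple of the regular representation of the isotropy group.
\end{thm}

Thus all of Theorem \ref{thm:main} applies to every discrete group with a finite model for $\uEG$. The second result identifies the admissible sets; for abelian $H$ it is contained in \cite{BHNNNS}.

\begin{thm} {\em (Burklund--Hausmann--Levy--Meier \cite[Theorem 1.3]{BHLM})}
\label{thm:BHLM}
For a finite group $H$, a function $t:\sub (H)/H\lra \{ 0,1,\ldots ,\infty\}$ is the type function of a finite $p$-local $H$-spectrum if and only if $t(K)\leq t(L)+1$ whenever $K$ is normal in $L$ and $L/K$ is a cyclic $p$-group.
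\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
We take $R=\Z_{(p)}$, so that $\fC$ is indexed by the heights $0\leq n\leq \infty$. If $Y$ is dualizable with type function $t$, then $\cI (Y)$ is the set
$$Z_t=\{ ((K),n)\st t(K)<\infty \mbox{ and } t(K)\leq n\} . $$
For any two functions we have $Z_t\subseteq Z_{t'}$ if and only if $t\geq t'$. By Corollary \ref{cor:realize}, a conjugation invariant function is the type function of a dualizable $G$-spectrum if and only if its restriction to each finite subgroup $H$ is the type function of a finite $H$-spectrum. Part (i) now follows from Theorem \ref{thm:BHLM}.

By Proposition \ref{prop:tthick}, $Y\in \tthick (A)$ if and only if the type function of $Y$ is at least that of $A$. The group $G$ has only finitely many conjugacy classes of finite subgroups. Given a thick tensor ideal, choose for each class $(K)$ an object $Y$ of the ideal for which $\type (\Phi^KY)$ is least. The wedge of these objects generates the ideal. This proves Part (ii).
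\end{proof}

\section{Beyond discrete groups}
\label{sec:beyond}
We finish with the rational case for Lie groups, and with the role of our two hypotheses. In this section $R=\Q$, so that $\fC$ is a point, and we omit it from the notation.

\subsection{Rational spectra}
A closed subgroup $K$ of $L$ is {\em cotoral} if it is normal and $L/K$ is a torus. For a compact Lie group $H$, Greenlees \cite[Theorem 1.3]{Gr} showed that $\wp_H(K)\subseteq \wp_H(L)$ if and only if $K$ is $H$-conjugate to a cotoral subgroup of $L$. Theorem \ref{thm:bijective} and Proposition \ref{prop:contain} extend this to non-compact groups.

\begin{cor}
If $\uEG$ is finite and carries a faithful bundle, the primes of dualizable rational $G$-spectra correspond bijectively to the conjugacy classes of compact subgroups of $G$. We have $\wp_G(K)\subseteq \wp_G(L)$ if and only if $K$ is $G$-conjugate to a cotoral subgroup of $L$. \qed
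\end{cor}

For instance, if $G$ has a representation on $\C^N$ which is faithful on compact subgroups, then $\uEG \times \C^N$ is a faithful bundle.

\subsection{The hypotheses}
When there is no faithful bundle, a cotoral containment of primes may become an equality.

\begin{example}
\label{eg:sol}
Let $T$ be the $2$-torus and $G=T\rtimes \Z$, where the generator acts by the automorphism
$$\alpha =\begin{pmatrix}2&1\\1&1\end{pmatrix}. $$
The real line, with $G$ acting by translations through $\Z$, is a finite model for $\uEG$. The compact subgroups are the closed subgroups of $T$. We claim that $\wp_G(K)=\wp_G(T)$ for every one-dimensional closed subgroup $K$ of $T$.

If $Y$ is dualizable, the set $\cI (\res_TY)$ is invariant under $\alpha$. By \cite[Theorem 1.1]{tnq4}, it is closed under passage to cotoral subgroups and has only finitely many cotorally maximal elements. If it contains $T$, it therefore contains $K$. If it contains $K$ but not $T$, then all the subgroups $\alpha^n(K)$ are maximal elements. No non-zero power of $\alpha$ preserves a rational line, so these subgroups are all distinct, which is a contradiction.
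\end{example}

When $\uEG$ has no finite model, there may be primes which do not come from compact subgroups.

\begin{example}
\label{eg:infinite}
Let $G$ be any discrete group with infinitely many conjugacy classes of finite subgroups. For each family $\cF$ of finite subgroups, the rational spectra $E\cF_+$ and $\Et \cF$ are dualizable, because their restrictions to finite groups are retracts of the sphere. Given $K$, let $\cF$ consist of the subgroups subconjugate to $K$, and let $\cF'$ be obtained from $\cF$ by removing the conjugates of $K$. Then $\cI (\Et \cF \vee E\cF'_+)$ is the complement of $(K)$. If every prime were of the form $\wp_G(K)$, the Balmer spectrum would therefore be infinite and discrete. This is impossible, since it is quasi-compact.
\end{example}

\end{document}
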